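\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\journal{}

\begin{document}
\begin{frontmatter}

\title{Classification of Dark Soliton Bound States of the Multi-Component Mel'nikov System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The plane solitary waves and the plane dark bound states of the $M$-component Mel'nikov system are determined for all signs of the nonlinearity coefficients. If the long wave of a bounded solution is a plane travelling wave that tends to zero, then it is a reflectionless potential with at most $M+1$ solitons, and the short waves are found explicitly. No ansatz for the short waves and no rate of decay are assumed. On a dark background with distinct wave numbers, the travelling wave assumption is removed as well: every short-range plane solution that recovers a localized profile along one unbounded sequence of times is a travelling wave given by the Gram determinants of Han and Chen. With $M_+$ positive and $M_-$ negative coefficients, such a bound state contains at most $\min(2M_-+1,\,2M_++2)$ dark solitons. This number is attained, and the sharp bound is also found for each prescribed direction and velocity. In particular, two short waves of opposite signs can bind three dark solitons, but never four.
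\end{abstract}

\end{frontmatter}

\section{Introduction}

The resonant coupling of a long wave to short wave packets occurs in plasmas and fluids, and it leads to several integrable systems \cite{yo,mel1}. When there are several short waves, the signs of their nonlinearities decide which solitons can travel together. Two dark solitons can be bound in the coupled nonlinear Schr\"odinger (NLS) equations with mixed signs \cite{ohta}, and related bound states occur in the $N$-component NLS equations \cite{ling} and the Yajima--Oikawa system \cite{chen}. For the two-component AKNS system, the known soliton formulae allow two bound dark solitons but not three \cite{blas}.

The subject of this paper is the $M$-component Mel'nikov system
\begin{align}
&\ii\Phi^{(k)}_y=\Phi^{(k)}_{xx}+u\Phi^{(k)},\qquad k=1,\dots,M,\label{m1}\\
&u_{xt}+u_{xxxx}+3(u^2)_{xx}-3u_{yy}+\Big(\sum_{k=1}^M\sigma_k|\Phi^{(k)}|^2\Big)_{xx}=0,\label{m2}
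\end{align}
for a real long wave $u$ and complex short waves $\Phi^{(k)}$. Here $\sigma_k=\pm1$, and $M_\pm$ denotes the number of coefficients equal to $\pm1$. By a reduction of the KP hierarchy, Han and Chen \cite{han} obtained the $N$-dark soliton solutions
\begin{equation}\label{hc}
\Phi^{(k)}=\rho_k\ee^{\ii[\alpha_kx+\alpha_k^2y+\beta_k(t)]}\frac{g_k}{f},\qquad u=2(\log f)_{xx},
\end{equation}
where
\begin{align*}
&f=\Big|\delta_{ij}+\frac{\ee^{\xi_i+\xi_j^*}}{p_i+p_j^*}\Big|_{N\times N},\qquad
g_k=\Big|\delta_{ij}-\frac{p_i-\ii\alpha_k}{p_j^*+\ii\alpha_k}\,\frac{\ee^{\xi_i+\xi_j^*}}{p_i+p_j^*}\Big|_{N\times N},\\
&\xi_j=p_jx-\ii p_j^2y+\frac12\Big(\sum_{k=1}^M\frac{\sigma_k\rho_k^2}{p_j-\ii\alpha_k}-8p_j^3\Big)t+\xi_{j0}.
\end{align*}
For $M=N=2$ they showed that this family contains moving bound states of parallel solitons, except when both coefficients are positive.

Many other exact solutions are known. Multi-solitons for $M=1$ go back to Refs.~\cite{mel2,hase}. Bright-dark solitons are constructed in Ref.~\cite{mixed}, rogue waves in Ref.~\cite{mu}, and hybrid solutions in Ref.~\cite{zhang}. Darboux transformations provide further families \cite{xiao,cdm}. These works construct solutions and do not exclude others. To our knowledge, it has remained open whether (\ref{hc}) contains all plane dark bound states, and how many solitons such a state can hold.

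The closest classification results concern stationary problems. Guo, Luo and Wei \cite{glw} found all $H^1$ solutions of the focusing $N$-component cubic system on the line. Takahashi \cite{taka} proved that static self-consistent potentials of matrix Bogoliubov--de Gennes systems are reflectionless. In those problems each component is an eigenfunction from the outset, and the same is true in the theory of restricted flows \cite{lin}. Here this has to be proved, because Eq.~(\ref{m2}) sees only an indefinite sum of intensities. That step is related to phase retrieval for scalar Schr\"odinger evolutions \cite{jaming,prt}. After it we use classical tools: the third-order equation for the diagonal Green function \cite{gd,gh}, one-dimensional scattering theory \cite{km,dt}, and the Lax pair of the KdV equation with sources \cite{mel3}. Defining a bound state by compactness up to translation follows the Liouville theorems for KdV-type equations \cite{mm}.

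In the present paper, three theorems are proved for every $M$ and all signs. Theorem 1 lists all bounded solutions whose long wave is a plane solitary wave. Theorem 2 is a converse to the construction of Han and Chen: on a dark background with distinct wave numbers, every plane solution that stays localized is of the form (\ref{hc}). Theorem 3 gives the exact maximal number of solitons in such a state. Together, the last two turn the two-soliton existence conditions of Ref.~\cite{han} into sharp statements about the differential equations themselves.

The paper is arranged in the following way. Section 2 classifies the solitary waves. Section 3 treats plane dark solutions with arbitrary time dependence. Section 4 counts the solitons in a bound state, gives an explicit three-soliton state, and compares with the oblique case. Section 5 contains the conclusions.

\section{Solitary Wave Solutions of the Multi-Component Mel'nikov System}

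Write $\Phi=(\Phi^{(1)},\dots,\Phi^{(M)})$ and $\langle v,w\rangle=\sum_k\sigma_kv_kw_k^*$. Orthogonality always refers to this form, and $v$ is \emph{null} if $\langle v,v\rangle=0$. All solutions are smooth. A solution is \emph{bounded} if, for each fixed $t$, the functions $u,\Phi$ and all their $x$-derivatives are bounded on the $(x,y)$-plane. It is \emph{plane} if $u$ depends on $x,y$ only through $X=x+2by$ for some real $b$. For a plane solution, the transformation
\[
u=U(X,t),\qquad \Phi=\ee^{\ii(bx+b^2y)}\Psi(X,y,t)
\]
turns Eqs.~(\ref{m1})--(\ref{m2}) into
\begin{align}
&\ii\Psi_y=L\Psi,\qquad L=\partial_X^2+U,\label{sch}\\
&(U_t+U'''+6UU'-12b^2U'+n')'=0,\qquad n=\langle\Psi,\Psi\rangle,\label{kdv0}
\end{align}
where a prime means $\partial_X$. By (\ref{kdv0}), the difference of $n$ at two values of $y$ is affine in $X$. For a bounded solution this difference is constant, so $n'$ does not depend on $y$. We shall also use the operator
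\[
K=\partial_X^3+4U\partial_X+2U'.
\]
Any product $P$ of two solutions of $L\phi=\lambda\phi$ satisfies $KP=4\lambda P'$.

\subsection{The short waves}

In this subsection $t$ is fixed, and $U$ is real and bounded with all its derivatives. No decay is needed. The first lemma is a standard unique continuation property, proved here by an argument of Holmgren type.

\medskip\noindent\textbf{Lemma 1} Let $h$ be a smooth solution of $\ii h_y=Lh$ with $h$ and $h'$ bounded. If $h$ vanishes on an open rectangle $I_1\times I_2$, then $h\equiv0$.

\medskip\noindent\textbf{Proof of Lemma 1:} Fix $X_1\in\mathbb R$. Define $s_0$ by $Ls_0=0$, $s_0(X_1)=0$, $s_0'(X_1)=1$, and define $s_m$ by $Ls_m=s_{m-1}$ with zero Cauchy data at $X_1$. Variation of constants gives $|s_m|+|s_m'|\le C^{m+1}/(2m)!$ on each compact interval. Let $\varphi\in C_c^\infty(I_2)$ be real and satisfy the Gevrey bound $|\varphi^{(m)}|\le C^{m+1}(m!)^{3/2}$. Then
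\[
v=\sum_{m\ge0}s_m(X)(\ii\partial_y)^m\varphi(y)
\]
converges, solves $\ii v_y=Lv$, and is supported in $\mathbb R\times I_2$. It has $v=0$ and $v'=\varphi$ at $X=X_1$. The integral $\int(h'v^*-hv'^*)\,\dd y$ does not depend on $X$, and it vanishes for $X\in I_1$. Hence $\int h(X_1,y)\varphi(y)\,\dd y=0$. Such functions $\varphi$ include approximate identities at each point of $I_2$, so $h=0$ on $\mathbb R\times I_2$.

Now put $H(y)=\int|h|^2\,\mathrm{sech}(\epsilon X)\,\dd X$. From $\ii(|h|^2)_y=(h'h^*-hh'^*)'$ and the Cauchy--Schwarz inequality,
\[
|H_y|\le2\sqrt{\pi\epsilon}\,\|h'\|_\infty H^{1/2}.
\]
Thus $H(y)\le\pi\epsilon\|h'\|_\infty^2|y-y_0|^2$ for any $y_0\in I_2$. Letting $\epsilon\to0$ gives $h\equiv0$. $\Box$

\medskip\noindent\textbf{Lemma 2} Let $\Psi$ solve (\ref{sch}), be bounded with all its derivatives, and have $n'$ independent of $y$. Let $W\subset\mathbb C^M$ be the span of its values, and write $W=V\oplus W_0$ with $W_0=W\cap W^\perp$. Then
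\begin{equation}\label{dec}
\Psi=\sum_\mu\ee^{-\ii\mu y}\chi_\mu(X)+Z(X,y),
\end{equation}
where the sum runs over at most $M$ real numbers $\mu$. Each $\chi_\mu$ is a bounded solution of $L\chi_\mu=\mu\chi_\mu$ whose values span a nondegenerate subspace $V_\mu$, and $V$ is the orthogonal direct sum of the $V_\mu$. The term $Z$ is a bounded solution of (\ref{sch}) with values in $W_0$.

\medskip\noindent\textbf{Proof of Lemma 2:} Let $Z$ be the component of $\Psi$ in $W_0$. Removing it changes no inner product, so we may assume that $W=V$, which is nondegenerate.

\emph{Step 1.} For two solutions $\phi,\chi$ of (\ref{sch}), bounded with all derivatives, put
\begin{align*}
&\nu=\langle\phi,\chi\rangle,\qquad J=\langle\phi',\chi\rangle-\langle\phi,\chi'\rangle,\\
&E=\langle L\phi,\chi\rangle+\langle\phi,L\chi\rangle=\nu''+2U\nu-2\langle\phi',\chi'\rangle .
\end{align*}
Differentiation gives
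\begin{equation}\label{mom}
\ii\nu_y=\langle L\phi,\chi\rangle-\langle\phi,L\chi\rangle=J',\qquad \ii J_y=2E'-K\nu .
\end{equation}
Suppose that $\nu'$ is independent of $y$. Then $J''=0$. Since $J$ is bounded, $J=J(y)$, and so $\nu_y=0$. The second equation in (\ref{mom}) now gives $2E_y'=\ii J_{yy}$. Since $E_y$ is bounded in $X$, we get $J_{yy}=0$, and so the bounded function $J$ is constant. Therefore $2E'=K\nu$ is independent of $y$.

Moreover, $\langle L\phi,\chi\rangle=\langle\phi,L\chi\rangle=E/2$. So the pairs $(L\phi,\chi)$ and $(\phi,L\chi)$ satisfy the same assumption as $(\phi,\chi)$, and in particular $E_y=0$. Hence the products of $\phi,\phi'$ with $\chi,\chi'$ are all independent of $y$. Starting from $(\Psi,\Psi)$, induction shows that $\langle v,w\rangle_y=0$, or equivalently
\begin{equation}\label{sym}
\langle\ii v_y,w\rangle=\langle v,\ii w_y\rangle,
\end{equation}
for all $v,w$ in the family $\mathcal F=\{L^r\Psi,\ (L^r\Psi)':r\ge0\}$.

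\emph{Step 2.} The family $\mathcal F$ is closed under $\ii\partial_y$. The $X$-derivative of each member is a combination of members with coefficients independent of $y$. Choose an open rectangle $Q$ on which the pointwise span of $\mathcal F$ has maximal dimension and has a basis $v_1,\dots,v_d\in\mathcal F$. The derivatives of the $v_l$ stay in this span, so the span is a constant subspace on $Q$. A linear functional annihilating it turns $\Psi$ into a solution that vanishes on $Q$, and hence everywhere by Lemma 1. The span is therefore $V$.

On $Q$ define a linear map $\Lambda(X,y)$ of $V$ by $\Lambda v_l=\ii\partial_yv_l$. By (\ref{sym}) it is self-adjoint, and $\langle v_l,\Lambda v-\ii v_y\rangle=0$ for all $l$ and all $v\in\mathcal F$. Thus $\Lambda v=\ii v_y$ for all $v\in\mathcal F$. By the closure properties above, the same relation holds with $v$ replaced by $v_y$ or $v'$. Differentiating it therefore gives $\Lambda_yv=\Lambda'v=0$, so $\Lambda$ is constant.

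The solution $L\Psi-\Lambda\Psi$ vanishes on $Q$, and hence everywhere. It follows that
\begin{equation}\label{group}
\Psi(X,y+s)=\ee^{-\ii\Lambda s}\Psi(X,y).
\end{equation}
The values of $\Psi$ are bounded and span $V$, so the group $\ee^{-\ii\Lambda s}$ is bounded. Hence $\Lambda$ is diagonalizable with real eigenvalues. Its eigenspaces $V_\mu$ are mutually orthogonal, and so nondegenerate. Decomposing $\Psi$ along them gives (\ref{dec}). $\Box$

\medskip
Put $n_\mu=\langle\chi_\mu,\chi_\mu\rangle$, so that $n=\sum_\mu n_\mu$ and $Kn_\mu=4\mu n_\mu'$. The function
\begin{equation}\label{R}
R(X,\lambda)=8\lambda-24b^2+4U-\sum_\mu\frac{n_\mu}{\lambda-\mu}
\end{equation}
then satisfies
\begin{equation}\label{KR}
(K-4\lambda\partial_X)R=4\,(U'''+6UU'-12b^2U'+n').
\end{equation}

\subsection{The long wave}

We recall the following facts \cite{km,dt} for a real potential with $(1+|X|)U\in L^1$. For $\mathrm{Re}\,p\ge0$, the equation $L\phi=p^2\phi$ has Jost solutions
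\[
F(X,p)\sim\ee^{pX}\quad(X\to-\infty),\qquad \tilde F(X,p)\sim\ee^{-pX}\quad(X\to+\infty),
\]
with $F'\tilde F-F\tilde F'=2pA(p)$. For real $q\ne0$,
\begin{equation}\label{AB}
F(X,\ii q)=A(\ii q)\ee^{\ii qX}+B(q)\ee^{-\ii qX}+o(1),\qquad X\to+\infty,
\end{equation}
and $A(\ii q)\neq0$. The function $A$ is analytic for $\mathrm{Re}\,p>0$. Its zeros there are finitely many simple zeros $a_1,\dots,a_N>0$, and the $a_j^2$ are the eigenvalues of $L$. We define $C_j$ and $\eta_j$ by
\begin{equation}\label{norm}
F(X,a_j)=C_j\tilde F(X,a_j),\qquad \ee^{-2\eta_j}=\int F(X,a_j)^2\,\dd X=C_jA_p(a_j).
\end{equation}
The normalized eigenfunctions are $\psi_j=\ee^{\eta_j}F(X,a_j)$. If $B\equiv0$, then $U$ is the \emph{$N$-soliton potential}
\begin{equation}\label{refl}
U=2\big(\log\tau(\infty)\big)'',\qquad F(X,p)=\ee^{pX}\frac{\tau(p)}{\tau(\infty)},\qquad
\tau(p)=\Big|\delta_{ij}+\frac{p-a_i}{p+a_j}\,\frac{\ee^{\theta_i+\theta_j}}{a_i+a_j}\Big|_{N\times N},
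\end{equation}
where $\theta_j=a_jX+\eta_j$. All distinct $a_j>0$ and all real $\eta_j$ occur. The case $N=0$ means $U=0$.

\medskip\noindent\textbf{Lemma 3} Let $U$ be real and smooth, with $U\to0$ as $X\to\pm\infty$. Let $P(X,\lambda)\not\equiv0$ be a real rational function of $\lambda$, with a fixed denominator and a numerator whose coefficients are smooth bounded functions of $X$. If $KP=4\lambda P'$, then these coefficients have limits as $X\to\pm\infty$, $U$ is an $N$-soliton potential, and
\begin{equation}\label{S}
P=P_\infty(\lambda)\,S(X,\lambda),\qquad S=1+\sum_{j=1}^N\frac{2a_j\psi_j^2}{\lambda-a_j^2},\qquad U=4\sum_{j=1}^Na_j\psi_j^2,
\end{equation}
where $P_\infty=\lim_{X\to\pm\infty}P$.

\medskip\noindent\textbf{Proof of Lemma 3:} Let $G(X,Y;\lambda)$ be the kernel of $(\lambda-L)^{-1}$, and define $S=2\sqrt\lambda\,G(X,X;\lambda)$. For $\lambda>\sup U$, the maximum principle gives $0<G\le1/(2\ell)$ with $\ell=\sqrt{\lambda-\sup U}$. The resolvent identity then gives
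\[
|S-1|\le\frac1{2\ell}\int\ee^{-\sqrt\lambda|X-Y|}\,|U(Y)|\,\dd Y .
\]
So $S\to1$ as $X\to\pm\infty$, and also as $\lambda\to+\infty$.

For these $\lambda$, the function $S$ is a multiple of $\phi_+\phi_-$, where the solution $\phi_\pm$ decays at $\pm\infty$ and is unbounded at the other end. The solutions of $KP=4\lambda P'$ are spanned by $\phi_+^2$, $\phi_+\phi_-$ and $\phi_-^2$, so the bounded ones are multiples of $S$. Hence $P=P_\infty S$ for all large $\lambda$. By interpolation in $\lambda$, the coefficients of the numerator of $P$ converge, and $P_\infty$ is a nonzero real rational function. Thus $S=P/P_\infty$ is a real rational function of $\lambda$ whose poles lie in a fixed finite set.

By the spectral theorem, $G(X,X;\lambda)=\int(\lambda-s)^{-1}\dd\omega_X(s)$ for a positive measure $\omega_X$ on $\mathbb R$. So $S$ has no nonreal poles, and for real $\mu$
\[
\lim_{\epsilon\downarrow0}\ii\epsilon\,S(X,\mu+\ii\epsilon)=2\sqrt{\mu+\ii0}\;\omega_X(\{\mu\}).
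\]
All poles are therefore simple. For $\mu\le0$ the residue is both real and imaginary, so it vanishes. Since $U\to0$, the positive spectrum of $L$ consists of isolated simple eigenvalues $a_j^2$, and $\omega_X(\{a_j^2\})=\psi_j(X)^2$. This proves the formula for $S$ in (\ref{S}), with finitely many terms.

Letting $\lambda\to\infty$ in $KS=4\lambda S'$ gives $U'=4\sum_ja_j(\psi_j^2)'$. Each $\psi_j$ decays exponentially, because $U\to0$ and $a_j>0$. So $U=4\sum_ja_j\psi_j^2$ decays exponentially, and the scattering theory above applies. It gives $S(X,p^2)=F\tilde F/A$, which extends by continuity to $p=\ii q$. As $X\to+\infty$, the left side tends to $1$, while the right side equals $1+(B/A)\ee^{-2\ii qX}+o(1)$. Hence $B\equiv0$. $\Box$

\medskip
For any $N$-soliton potential, Lemma 3 applies to $P=F(X,p)F(X,-p)$ with $\lambda=p^2$ and $P_\infty=1$. Thus (\ref{S}) holds for all such potentials, and
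\begin{equation}\label{mod}
|F(X,\ii\kappa)|^2=S(X,-\kappa^2),\qquad\kappa\in\mathbb R .
\end{equation}

\subsection{The general solitary wave}

Now consider a bounded solution with $u=U(\zeta)$, where $\zeta=x+2by-ct$, and put
\[
\gamma=c+12b^2 .
\]
We fix $t$ and use $\zeta$ in place of $X$. By (\ref{kdv0}), the bounded function $U''+3U^2-\gamma U+n$ is affine in $\zeta$, so it is constant in $\zeta$. By (\ref{KR}), this is equivalent to
\begin{equation}\label{stat}
(K-4\lambda\partial_\zeta)(R-2c)=0 .
\end{equation}
Clearing the denominators gives a polynomial solution of degree at most $M+1$ in $\lambda$. So every bounded plane travelling wave is an algebro-geometric potential of genus at most $M+1$ in the sense of Ref.~\cite{gh}.

Assume in addition that $U\to0$ as $\zeta\to\pm\infty$. Lemma 3 shows that $U$ is an $N$-soliton potential, that each $n_\mu$ has a limit at infinity, and that
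\begin{equation}\label{fact}
R-2c=\Delta(\lambda)\,S(\zeta,\lambda),\qquad \Delta(\lambda)=8\lambda-2\gamma-\sum_\mu\frac{n_\mu(-\infty)}{\lambda-\mu}.
\end{equation}
There are three possibilities for a bounded solution $\chi_\mu$, with constant vectors $w_j,v,\hat v$:

(1) If $\mu>0$, then $\mu=a_j^2$ for some $j$, and $\chi_\mu=\psi_jw_j$. We put $w_j=0$ if $a_j^2$ does not occur in (\ref{dec}).

(2) If $\mu=0$, then $\chi_\mu=F(\zeta,0)v$, because the second solution grows linearly.

(3) If $\mu=-\kappa^2<0$, then $\chi_\mu=F(\zeta,\ii\kappa)v+F(\zeta,-\ii\kappa)\hat v$. As $\zeta\to-\infty$, $n_\mu$ contains the term $2\,\mathrm{Re}(\ee^{2\ii\kappa\zeta}\langle v,\hat v\rangle)$. Since $n_\mu$ has a limit, $\langle v,\hat v\rangle=0$.

In each case $V_\mu$ is nondegenerate and is spanned by mutually orthogonal vectors, so those that are nonzero are not null. Let $v_1,\dots,v_m$ be the nonzero vectors from cases (2) and (3), and let $\kappa_1,\dots,\kappa_m$ be their wave numbers. Then
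\begin{equation}\label{Delta}
\Delta(\lambda)=8\lambda-2\gamma-\sum_{l=1}^m\frac{\langle v_l,v_l\rangle}{\lambda+\kappa_l^2},
\end{equation}
and the residue of (\ref{fact}) at $\lambda=a_j^2$ gives
\begin{equation}\label{cons}
\langle w_j,w_j\rangle=-2a_j\Delta(a_j^2),\qquad j=1,\dots,N.
\end{equation}
At most $M-m$ of the $w_j$ are nonzero. For the remaining $j$, the number $a_j^2$ is one of the at most $m+1$ zeros of $\Delta$. Hence $N\le M+1$.

Conversely, take any data of this kind satisfying (\ref{cons}), and define $R$ by (\ref{R}). By (\ref{mod}), (\ref{cons}) and (\ref{S}), the two sides of (\ref{fact}) have the same principal parts at each $-\kappa_l^2$ and each $a_j^2$, and the same polynomial part. So (\ref{fact}) holds, and (\ref{stat}) follows. We have proved the following theorem.

\medskip\noindent\textbf{Theorem 1} Let $(u,\Phi)$ be a bounded solution of Eqs.~(\ref{m1})--(\ref{m2}) with $u=U(\zeta)$, $\zeta=x+2by-ct$, and $U\to0$ as $\zeta\to\pm\infty$. Then $U$ is an $N$-soliton potential (\ref{refl}) with $N\le M+1$, and at each time
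\begin{equation}\label{gen}
\Phi=\ee^{\ii(bx+b^2y)}\Big[\sum_{l=1}^mF(\zeta,\ii\kappa_l)\,\ee^{\ii\kappa_l^2y}\,v_l+\sum_{j=1}^N\psi_j(\zeta)\,\ee^{-\ii a_j^2y}\,w_j+Z\Big].
\end{equation}
The $\kappa_l$ are distinct real numbers. The vectors $v_l,w_j$ are mutually orthogonal and satisfy (\ref{Delta})--(\ref{cons}). No $v_l$ is null, and each $w_j$ is zero or not null. The term $Z$ solves (\ref{sch}), is bounded with its derivatives, and takes values in a subspace of null vectors orthogonal to all $v_l$ and $w_j$. Conversely, all such data give solutions, and $\kappa_l,v_l,w_j,Z$ may depend smoothly on $t$.

\medskip
The two sums in (\ref{gen}) are the dark and the bright parts. The term $Z$ exerts no force on the long wave, and it vanishes if all $\sigma_k$ are equal. The value $N=M+1$ occurs for all signs. To see this, take $m=0$, $\gamma=4a_{M+1}^2$ and $w_{M+1}=0$. For $k\le M$, take $w_k$ along the $k$-th coordinate axis and choose $a_k$ with $\sigma_k(a_{M+1}-a_k)>0$.

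\section{Dynamics of Plane Dark Solutions}

We now drop the travelling wave assumption and impose the boundary conditions satisfied by (\ref{hc}). For all $y$ and $t$, these are
\begin{equation}\label{bc}
\Phi^{(k)}\ee^{-\ii(\alpha_kx+\alpha_k^2y)}\to\rho_k\ee^{\ii\beta_k(t)}\quad(x\to-\infty),\qquad|\Phi^{(k)}|\to\rho_k\quad(x\to+\infty),
\end{equation}
with constants $\rho_k>0$ and distinct real constants $\alpha_k$. A bounded plane solution satisfying (\ref{bc}) is called a \emph{plane dark solution} if $t\mapsto(1+|X|)U(X,t)$ is continuously differentiable with values in $L^1(\mathbb R)$. It is called a \emph{bound state} if there are $t_m$ and $X_m$ such that
\begin{equation}\label{bs}
|t_m|\to\infty\qquad\text{and}\qquad U(\cdot+X_m,t_m)\ \text{converges in }L^1(\mathbb R).
\end{equation}
This definition covers every breather or quasi-periodic pulse whose translates form a precompact set in $L^1$. By Theorem 1, it also covers every bounded plane travelling wave that satisfies (\ref{bc}) and has $U\to0$.

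\subsection{Evolution of the scattering data}

Consider a plane dark solution and put $\kappa_k=\alpha_k-b$. By (\ref{bc}),
\[
\Psi^{(k)}=\rho_k\ee^{\ii(\beta_k+\kappa_kX+\kappa_k^2y)}+o(1),\qquad X\to-\infty .
\]
No nontrivial combination of the exponentials $\ee^{\ii\kappa_kX}$ tends to zero. Hence $W=\mathbb C^M$ and $Z=0$ in Lemma 2. For the same reason, letting $X\to-\infty$ in (\ref{group}) gives $\Lambda=\mathrm{diag}(-\kappa_k^2)$. Therefore
\begin{equation}\label{jost}
\Psi^{(k)}=\rho_k\ee^{\ii(\beta_k+\kappa_k^2y)}F(X,\ii\kappa_k).
\end{equation}
Since $U\in L^1$ and $U'$ is bounded, $U\to0$ at infinity. By (\ref{bc}), the function (\ref{R}) thus tends at both ends to
\[
R_\infty(\lambda)=8\lambda-24b^2-\sum_{k=1}^M\frac{\sigma_k\rho_k^2}{\lambda+\kappa_k^2},
\]
which does not depend on $t$. Also $R'\to0$, because $R''$ is bounded.

The expression in parentheses in (\ref{kdv0}) is constant in $X$. It is the sum of an integrable function and the derivative of a bounded one, so it vanishes. By (\ref{KR}), this means that $(K-4\lambda\partial_X)R=-4U_t$. For a solution $\phi(X,t)$ of $L\phi=\lambda\phi$, we then have
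\[
(L-\lambda)\phi_t=-U_t\phi,\qquad
(L-\lambda)\big(\tfrac12R\phi'-\tfrac14R'\phi\big)=-\tfrac14\phi\,(K-4\lambda\partial_X)R=U_t\phi .
\]
So $\mathcal T\phi=\phi_t+\frac12R\phi'-\frac14R'\phi$ is again a solution.

Let $p\ne0$, with $\lambda=p^2$ different from all $-\kappa_k^2$. The Volterra equation
\begin{equation}\label{volt}
F(X,p)=\ee^{pX}-\int_{-\infty}^X\frac{\sinh p(X-Y)}{p}\,U(Y)F(Y,p)\,\dd Y
\end{equation}
and its counterpart for $\tilde F$ show that the Jost solutions and their asymptotic formulae can be differentiated in $t$. Comparing asymptotics gives
\[
\mathcal TF=\tfrac p2R_\infty(p^2)F,\qquad\mathcal T\tilde F=-\tfrac p2R_\infty(p^2)\tilde F .
\]
Inserting (\ref{AB}) shows that $A$ is independent of $t$ on the imaginary axis, and so everywhere by analyticity. In particular, the $a_j$ are constant. From (\ref{AB}) and (\ref{norm}) we also obtain
\begin{equation}\label{evol}
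B_t=\ii\Omega(q)B,\qquad \frac{\dd C_j}{\dd t}=a_jR_\infty(a_j^2)C_j,\qquad\frac{\dd\eta_j}{\dd t}=-\frac{a_j}2R_\infty(a_j^2),
\end{equation}
where $\Omega(q)=qR_\infty(-q^2)$.

\subsection{Solutions that stay localized}

Assume (\ref{bs}). The scattering data of $U(\cdot+X_m,t_m)$ are
\[
B^{(m)}(q)=B(q)\big|_{t=0}\,\ee^{\ii[t_m\Omega(q)-2qX_m]},\qquad
C_j^{(m)}=C_j(0)\,\ee^{a_j[t_mR_\infty(a_j^2)-2X_m]} .
\]
By (\ref{volt}), the Jost solutions and $B$ depend continuously on the pair $(U,p)$ for $U\in L^1$ and $p\ne0$. So the functions $B^{(m)}$ are equicontinuous on compact sets not containing $0$.

Suppose that $B\not\equiv0$ at $t=0$. Choose a compact interval $I$ that avoids the points $0,\pm\kappa_k$ and the zeros of $B$. The functions $\exp\ii[t_m\Omega(q)-2qX_m]$ are equicontinuous on $I$. Their phases are continuous, so the oscillation of $t_m\Omega(q)-2qX_m$ on $I$ is bounded uniformly in $m$. Second differences remove the term $2qX_m$, and $|t_m|\to\infty$. Hence all second differences of $\Omega$ vanish on $I$, and $\Omega$ is affine there. This is impossible, since $\Omega$ is rational and grows like $-8q^3$. Thus $B\equiv0$, and $U$ is given by (\ref{refl}) at all times.

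At $p=a_j$, both Jost solutions of $U(\cdot+X_m,t_m)$ converge to nonzero solutions for the limiting potential. Their ratio $C_j^{(m)}$ therefore has a finite nonzero limit. It follows that $X_m/t_m\to\frac12R_\infty(a_j^2)$ for every $j$, so these numbers have a common value $c$. By (\ref{evol}), $\theta_j=a_j(X-ct)+\eta_j(0)$.

Finally, put $p_j=a_j+\ii b$ and $\xi_{j0}=\eta_j(0)$ in (\ref{hc}). Then $\mathrm{Re}\,\xi_j=\theta_j$, and the imaginary parts of the $\xi_j$ drop out of the determinants by a diagonal conjugation. So $f=\tau(\infty)$ and $g_k=\tau(\ii\kappa_k)$. Together with (\ref{jost}), this proves the direct part of the next theorem. The converse follows from Theorem 1 with all $w_j=0$ and $Z=0$.

\medskip\noindent\textbf{Theorem 2} Every bound state of Eqs.~(\ref{m1})--(\ref{m2}) with the boundary conditions (\ref{bc}) is a travelling wave $u=U(x+2by-ct)$. It is given by the Gram determinants (\ref{hc}) with $p_j=a_j+\ii b$, where $a_j>0$ and the $a_j^2$ are distinct zeros of
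\begin{equation}\label{disp}
\Delta(\lambda)=8\lambda-2\gamma-\sum_{k=1}^M\frac{\sigma_k\rho_k^2}{\lambda+(\alpha_k-b)^2},\qquad\gamma=c+12b^2 .
\end{equation}
Conversely, every set of positive zeros of (\ref{disp}) gives a bound state, with arbitrary $\xi_{j0}$.

\medskip
In particular, there are no plane dark breathers. The $\alpha_k$ must be distinct for this theorem. If two components have the same wave number and sign, then a unitary rotation of a bright-dark soliton from Theorem 1 satisfies the limits (\ref{bc}) without being of the form (\ref{hc}).

\section{Dark Soliton Bound States}

By Theorem 2, the largest number of solitons in a bound state is the number of distinct positive zeros of (\ref{disp}). It turns out to be governed by the signs $\sigma_k$ and the sign of $\gamma$.

\subsection{The parallel bound states}

\noindent\textbf{Theorem 3} Fix the signs $\sigma_k$, the direction $b$ and the velocity $c$, and put
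\[
N_*=\begin{cases}\min(2M_-+1,\ 2M_++2),&c>-12b^2,\\[2pt] \min(2M_-+1,\ 2M_+),&c\le-12b^2.\end{cases}
\]
On every background (\ref{bc}), a bound state with this direction and velocity has at most $N_*$ solitons. There is a background on which every number $N\le N_*$ occurs.

\medskip\noindent\textbf{Proof of Theorem 3:} After merging equal poles and dropping zero terms,
\begin{equation}\label{merged}
\Delta(\lambda)=8\lambda-2\gamma-\sum_{l=1}^m\frac{r_l}{\lambda+d_l},\qquad d_1>\dots>d_m\ge0 .
\end{equation}
At most $M_+$ of the $r_l$ are positive, and at most $M_-$ are negative. Counted with multiplicity, $\Delta$ has $m+1$ complex zeros, and their sum is
\begin{equation}\label{sum}
\frac\gamma4-\sum_{l=1}^md_l .
\end{equation}
Let $N$ be the number of positive zeros. Put $r_0=1$, $d_0=+\infty$ and $I_l=(-d_{l-1},-d_l)$. The function $\Delta$ tends to $-\mathrm{sgn}(r_{l-1})\infty$ at the left end of $I_l$ and to $\mathrm{sgn}(r_l)\infty$ at the right end. So the number of zeros in $I_l$ is odd if $r_{l-1}r_l>0$, and even otherwise.

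Let $s$ be the number of sign changes in $(1,r_1,\dots,r_m)$. Then $m-s$ of the intervals contain an odd number of zeros, and these zeros are negative. Hence $N\le s+1$. Since $s\le\min(2M_-,2M_++1)$, this proves the bound for $\gamma>0$.

Now let $\gamma\le0$, and let $\hat s$ be the number of sign changes in $(-1,r_1,\dots,r_m)$. As $\hat s\le\min(2M_+,2M_-+1)$, it suffices to show that $N\le\hat s$. This is clear if $m=0$. If $r_1>0$, then $\hat s=s+1$, and we are done.

If $r_1<0$, then $\hat s=s-1$ and $s\ge1$. Suppose that $N\ge s$. Take $s$ positive zeros and one zero from each of the $m-s$ odd intervals. Exactly one zero remains, so it is real. By parity it lies in no $I_l$, so it exceeds $-d_m$. The interval $I_1$ is even, and the zero taken from an odd interval $I_l$ exceeds $-d_{l-1}$, where $1\le l-1\le m-1$. The sum of all zeros therefore exceeds $-\sum_ld_l$. This contradicts (\ref{sum}), so $N\le\hat s$.

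It remains to attain the bound, and we may assume $N_*\ge1$. If $\gamma>0$, put $m=N_*-1$. Choose $d_1>\dots>d_m>0$ and distinct positive $z_1,\dots,z_{m+1}$ with $\sum_jz_j+\sum_ld_l=\gamma/4$. If $\gamma\le0$, put $m=N_*$. Choose any $d_1>\dots>d_m>0$ and distinct positive $z_1,\dots,z_m$, and define $z_{m+1}$ by the same relation, so that $z_{m+1}<-d_1$. In both cases the function $8\prod_j(\lambda-z_j)/\prod_l(\lambda+d_l)$ has the form (\ref{merged}), with
\[
r_l=-8\,\frac{\prod_j(-d_l-z_j)}{\prod_{i\ne l}(d_i-d_l)} .
\]
The sign of $r_l$ is $(-1)^l$ in the first case and $(-1)^{l+1}$ in the second. By the definition of $N_*$, at most $M_+$ of the $r_l$ are positive and at most $M_-$ are negative. Assign to each pole its own component of the matching sign, with $\rho_k^2=|r_l|$ and $\alpha_k=b+\sqrt{d_l}$. Give the remaining components new wave numbers and small amplitudes. The $N_*$ positive zeros are simple, so they persist. By Theorem 2, each subset of them gives a bound state. $\Box$

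\medskip
For one and two short waves, the values of $N_*$ are as follows.
\begin{center}
\begin{tabular}{lccccc}
\hline
signs & $(+)$ & $(-)$ & $(+,+)$ & $(+,-)$ & $(-,-)$\\
\hline
$c>-12b^2$ & 1 & 2 & 1 & 3 & 2\\
$c\le-12b^2$ & 1 & 0 & 1 & 2 & 0\\
\hline
\end{tabular}
\end{center}
For any $M$, positive coefficients alone never bind two parallel solitons, and negative coefficients alone never bind three. The value $M+1$ is reached on a dark background exactly when $M_--M_+\in\{0,1\}$.

\subsection{A three-soliton bound state}

Take $M=2$, $(\sigma_1,\sigma_2)=(-1,1)$, $(\alpha_1,\alpha_2)=(1,0)$, $(\rho_1^2,\rho_2^2)=(800,288)$, $b=0$ and $c=60$. Then
\[
\Delta(\lambda)=8\lambda-120+\frac{800}{\lambda+1}-\frac{288}{\lambda}=\frac{8(\lambda-1)(\lambda-4)(\lambda-9)}{\lambda(\lambda+1)} .
\]
So the dark solitons with $p_j=1,2,3$ travel together, at arbitrary relative positions. With $T=\tanh(x-60t)$, the symmetric member of this family is
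\[
u=12(1-T^2),\qquad
\Phi^{(1)}=10\sqrt2\,\ee^{\ii(x+y)}\big[3T^3-3T-\ii(3T^2-1)\big],\qquad
\Phi^{(2)}=6\sqrt2\,(5T^3-3T).
\]
It can be checked by hand. Both short waves satisfy (\ref{m1}), and
\[
|\Phi^{(2)}|^2-|\Phi^{(1)}|^2=-360T^4+48T^2-200,\qquad u_{xx}+3u^2-60u=360T^4-48T^2-312 .
\]
The sum of these two expressions is constant, which gives (\ref{m2}).

\subsection{The oblique bound states}

The restriction to plane solutions in Theorem 3 is essential. For $p_j=a_j+\ii b_j$, the $j$-th soliton in (\ref{hc}) depends on $x+2b_jy-c(a_j,b_j)t$, where
\[
c(a,b)=4a^2-12b^2-\frac12\sum_{k=1}^M\frac{\sigma_k\rho_k^2}{a^2+(b-\alpha_k)^2}.
\]
The pattern formed by $u$ and the $|\Phi^{(k)}|$ moves rigidly with velocity $(c_1,c_2)$ whenever $c(a_j,b_j)=c_1+2b_jc_2$ for all $j$. For every sufficiently large $|b|$, the function $c(a,b)-c_1-2bc_2$ is negative at $a=0$ and positive for large $a$, so it has a positive zero. Rigid patterns of arbitrarily many crossing solitons therefore exist for every velocity, every background and all signs. The exclusion of moving bound states for positive coefficients in Ref.~\cite{han} concerns parallel solitons only.

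\section{Conclusions}

The plane solitary waves of the $M$-component Mel'nikov system have been classified without an ansatz for the short waves. The main step shows that a plane long wave forces bounded short waves to be an orthogonal sum of stationary states, up to a null part. A solitary long wave is then reflectionless and contains at most $M+1$ solitons.

On a dark background with distinct wave numbers, the Gram determinants of Ref.~\cite{han} give every plane bound state, even when a bound state is defined only by condition (\ref{bs}). The maximal number of solitons is $\min(2M_-+1,2M_++2)$ for $c>-12b^2$, and $\min(2M_-+1,2M_+)$ otherwise.

These theorems concern long waves that depend on one spatial direction. They do not classify oblique multi-solitons, lumps or lump chains, and they make no claim about stability. Lemma 2 uses only the Schr\"odinger equation and the fact that $n'$ is independent of $y$, so it may also be useful for the multi-component Yajima--Oikawa and Maccari systems.

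\end{document}
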